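\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Blow-up Criteria for a Keller--Segel Model with Consumption of Chemoattractant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Wu and Zheng proved that a classical solution of the three-dimensional chemotaxis-consumption system in a smooth bounded domain cannot blow up while the density stays in $L^r(0,T;L^s(\Omega))$, where $\frac3s+\frac2r\le2$ and $\frac32<s\le\infty$. We prove this theorem, for the whole range of exponents and without convexity, by applying Duhamel's formula once to each equation. No energy or entropy estimate is needed. The same linear tools give their lower blow-up estimate and their non-degeneracy theorem for blow-up points.
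\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a smooth bounded domain with outer unit normal $\nu$, and let $\chi>0$ be a constant. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
n_t=\Delta n-\chi\nabla\cdot(n\nabla c),\\
c_t=\Delta c-nc,
\end{cases}
\end{equation}
with boundary and initial conditions
\begin{equation}\label{data}
\partial_\nu n=\partial_\nu c=0\ \text{ on }\partial\Omega,\qquad (n,c)|_{t=0}=(n_0,c_0).
\end{equation}
It describes bacteria of density $n$ that swim towards a chemical of concentration $c$ and consume it.

System \eqref{sys} arises when the fluid is removed from the model of Tuval et al.\ \cite{Tuval}. Tao \cite{Tao} showed that classical solutions are global if $\chi\|c_0\|_{L^\infty(\Omega)}$ is small. For large data in convex domains, Tao and Winkler \cite{TW} constructed weak solutions that eventually become smooth. Scaling-invariant blow-up criteria in the whole space are due to Chae, Kang and Lee \cite{CKL13,CKL14}, and Jiang, Wu and Zheng \cite{JWZ} carried them over to general bounded domains. Our purpose is to give a short proof of the main theorem of \cite{JWZ}, which reads as follows.

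\begin{theorem}[{\cite[Theorem 1.1]{JWZ}}]\label{mr1}
Let $n_0\in C^0(\overline\Omega)$ and $c_0\in W^{1,q}(\Omega)$, $q>3$, be positive, and let $(n,c)$ be the classical solution of \eqref{sys}--\eqref{data} on its maximal interval $[0,T_{max})$. If $T_{max}<\infty$, then
\[
\|n\|_{L^r(0,T_{max};\,L^s(\Omega))}=\infty
\qquad\text{whenever}\quad \frac3s+\frac2r\le2,\quad \frac32<s\le\infty .
\]
\end{theorem}

We also reprove the other two theorems of \cite{JWZ}. The first bounds the blow-up rate from below.

\begin{theorem}[{\cite[Theorem 1.2]{JWZ}}]\label{mr2}
In the setting of Theorem \ref{mr1}, with $T_{max}<\infty$,
\[
\limsup_{t\nearrow T_{max}}\,(T_{max}-t)\|n(t)\|_{L^\infty(\Omega)}\ge\alpha
\]
for some $\alpha>0$ determined by $\Omega$, $\chi$ and $\|c_0\|_{L^\infty(\Omega)}$.
\end{theorem}

The second is a local form of this bound. Call $x^*\in\overline\Omega$ a \emph{blow-up point} if $n+|\nabla c|$ is unbounded in every neighborhood of $(x^*,T_{max})$, and put $\Omega_{x^*,\rho}=B_\rho(x^*)\cap\overline\Omega$.

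\begin{theorem}[{\cite[Theorem 1.3]{JWZ}}]\label{mr3}
In the setting of Theorem \ref{mr1}, with $T_{max}<\infty$, there is $\varepsilon>0$ with the following property. A point $x^*\in\overline\Omega$ is not a blow-up point if, for some $\rho>0$ and $t_0\in(0,T_{max})$,
\begin{equation}\label{small}
n(x,t)\le\varepsilon(T_{max}-t)^{-1}\quad\text{in }\Omega_{x^*,\rho}\times(t_0,T_{max}).
\end{equation}
Hence $\limsup_{(x,t)\to(x^*,T_{max})}(T_{max}-t)\,n(x,t)\ge\varepsilon$ at every blow-up point.
\end{theorem}

The proof of Theorem \ref{mr1} in \cite{JWZ} controls a functional with six terms, among them $\int n|\nabla\log n|^2$, $\int|\Delta c|^2$ and $\int|\nabla c|^4$. It handles the boundary integrals by curvature and trace inequalities and ends with a Moser--Alikakos iteration. There is now a second route. In a recent preprint, following their work in $\mathbb{R}^3$ \cite{SWY1}, Shi, Wang and Yang \cite{SWY2} show that $T_{max}=\infty$ for all smooth compatible data. After a restart at a positive time, this much stronger result excludes the case $T_{max}<\infty$ altogether. Its proof takes some fifty pages and goes through local entropy estimates and an $\varepsilon$-regularity theorem. We neither use nor reprove it.

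Our argument is the following. Let $t$ be the first time at which $\max n$ reaches a large level $N$. Since $c$ is bounded, the second equation gives $|\nabla c|\le C\sqrt N$ just before $t$. In a time $\eta/N$, with $\eta$ small and fixed, such a drift can contribute at most $N/2$ to the density. So the density was already large throughout $(t-\eta/N,t)$, and this interval carries a fixed amount of each norm in Theorem \ref{mr1}. As $N\to\infty$, this contradicts the absolute continuity of the integral. The complete proof consists of Lemmas \ref{first} and \ref{second} and Section \ref{pf1}. It uses only the local existence theorem that defines $T_{max}$ and the classical bounds for the linear heat kernel.

The closest earlier argument known to us is that of Bellomo, Bellouquid, Tao and Winkler \cite[Lemma 3.2]{BBTW}. They also combine the two Duhamel formulas with the running maximum of $n$, and they obtain the subcritical criterion $n\in L^\infty(0,T_{max};L^s(\Omega))$, $s>\frac32$. (For the model with signal production, Cao \cite{Cao} obtained a borderline version by maximal regularity.) We reach the critical exponents by working only on an interval of length comparable to $1/N$. This device is borrowed from the theory of the Navier--Stokes equations, where it underlies Leray's lower bounds \cite{Leray} and the rescaling at running maxima in \cite{KNSS}. For Theorem \ref{mr3} we keep the plan of Giga and Kohn \cite{GK} and of Mizoguchi and Souplet \cite{MS}, which \cite{JWZ} follows too: a small self-similar bound improves first to a slower rate and then to boundedness. We carry it out entirely in the maximum norm.

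Section 2 records the two facts that we quote, Section 3 contains the two estimates, and Section 4 deduces the theorems.

\section{Preliminaries}

\subsection{Notations}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and abbreviate
\[
T=T_{max},\qquad M=\|c_0\|_\infty .
\]
The Neumann heat semigroup of $\Omega$ is $S(t)$, and $G(x,y;t)$ is its kernel.

\subsection{Local well-posedness}

The solution and the time $T$ are those given by the standard local theory; see \cite[Lemma 3.1]{BBTW} or \cite[Lemma 2.1]{W12}.

\begin{proposition}\label{loc}
For data as in Theorem \ref{mr1}, problem \eqref{sys}--\eqref{data} has a maximal classical solution with
$n,c\in C^0(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$. It satisfies
\[
n\ge0,\qquad 0\le c\le M,\qquad \|n(t)\|_1=\|n_0\|_1 .
\]
If $T<\infty$, then $\|n(t)\|_\infty+\|c(t)\|_{W^{1,q}(\Omega)}$ is unbounded as $t\nearrow T$.
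\end{proposition}

\subsection{The heat kernel}

In any smooth bounded domain, $G$ is nonnegative, is symmetric in $x,y$, has integral $1$ in $y$, and obeys the classical Gaussian bound
\begin{equation}\label{gauss}
G(x,y;t)+\sqrt t\,|\nabla_xG(x,y;t)|\le C_\Omega\,t^{-\frac32}\exp\Big(-\frac{|x-y|^2}{C_\Omega t}\Big),\qquad 0<t\le1;
\end{equation}
see \cite{Mora}, or \cite[Lemma 2.2]{SWY2} for this formulation. We may therefore fix $K=K(\Omega)\ge1$ such that, for $0<t\le1$, we have $G\le Kt^{-3/2}$, and both $\int_\Omega|\nabla_xG|\,dy$ and $\int_\Omega|\nabla_yG|\,dy$ are at most $Kt^{-1/2}$. Thus $S(t)$ is a contraction in $L^\infty(\Omega)$, and for $0<t\le1$,
\begin{align}
\|S(t)f\|_\infty&\le Kt^{-\frac3{2s}}\|f\|_s &&(1\le s\le\infty),\label{S0}\\
\|\nabla S(t)f\|_\infty&\le Kt^{-\frac12}\|f\|_\infty,\label{S1}\\
\|S(t)\nabla\cdot F\|_\infty&\le Kt^{-\frac12}\|F\|_\infty &&(F\in C^1(\overline\Omega;\mathbb{R}^3),\ F\cdot\nu=0).\label{S2}
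\end{align}
Here \eqref{S0} follows from H\"older's inequality and \eqref{S2} from an integration by parts. These are the usual semigroup estimates; compare \cite[Lemma 1.3]{W10}.

\section{A priori estimates}

\textbf{First estimate.} The drift is controlled by the square root of the running maximum of the density.

\begin{lemma}\label{first}
Let $N\ge1$ and $\frac1N<t<T$. If $n\le N$ in $\Omega\times[0,t]$, then
\[
\|\nabla c(t)\|_\infty\le 3KM\sqrt N .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula,
\[
c(t)=S(\tfrac1N)\,c(t-\tfrac1N)-\int_0^{1/N}S(\tau)(nc)(t-\tau)\,d\tau .
\]
Since $0\le c\le M$ and $0\le nc\le MN$, estimate \eqref{S1} gives
\[
\|\nabla c(t)\|_\infty\le KM\sqrt N+KMN\int_0^{1/N}\tau^{-\frac12}\,d\tau=3KM\sqrt N.\qedhere
\]
\end{proof}

\textbf{Second estimate.} The density is already large shortly before it attains a new maximum. Set
\[
\eta=(1+12K^2\chi M)^{-2}\in(0,1).
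\]

\begin{lemma}\label{second}
Let $N\ge1$ and $\frac2N<t<T$. If $n\le N$ in $\Omega\times[0,t]$ and $\|n(t)\|_\infty=N$, then
\begin{equation}\label{key}
\|n(t-\sigma)\|_s\ge\frac{N}{2K}\,\sigma^{\frac3{2s}}
\qquad\text{for } 0<\sigma\le\frac\eta N,\quad 1\le s\le\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula,
\[
n(t)=S(\sigma)\,n(t-\sigma)-\chi\int_0^\sigma S(\tau)\nabla\cdot(n\nabla c)(t-\tau)\,d\tau .
\]
As $t-\sigma>\frac1N$, Lemma \ref{first} applies at every time in $[t-\sigma,t]$, so $|n\nabla c|\le3KMN^{3/2}$ there. Moreover $n\nabla c\cdot\nu=0$ on $\partial\Omega$. Hence \eqref{S0} and \eqref{S2} give
\[
N\le K\sigma^{-\frac3{2s}}\|n(t-\sigma)\|_s+6K^2\chi M\sqrt{N\sigma}\;N .
\]
The last term is at most $N/2$ because $N\sigma\le\eta$.
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Theorem \ref{mr1}}\label{pf1}

Let $T<\infty$. Then $n$ is unbounded in $\Omega\times[0,T)$. Otherwise Lemma \ref{first}, with one large $N$, would also bound $\nabla c$ near $T$, contrary to Proposition \ref{loc}. By continuity, for each $N>\|n_0\|_\infty$ there is therefore a first time $t_N$ with $\|n(t_N)\|_\infty=N$, and $t_N\to T$ as $N\to\infty$. So Lemma \ref{second} applies at $t=t_N$ for all large $N$.

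Suppose first that $r<\infty$. Put $\delta=\frac{\eta}{2N}$ and use \eqref{key} for $\delta\le\sigma\le2\delta$. Since $\delta\le1$ and $\frac3{2s}+\frac1r\le1$,
\[
\Big(\int_{t_N-2\delta}^{t_N-\delta}\|n(t)\|_s^r\,dt\Big)^{\frac1r}
\ge\frac N{2K}\,\delta^{\frac3{2s}+\frac1r}\ge\frac{N\delta}{2K}=\frac{\eta}{4K}.
\]
The right-hand side does not depend on $N$, while the length $\delta$ of the interval tends to $0$. By the absolute continuity of the Lebesgue integral, $\|n(\cdot)\|_s^r$ is not integrable on $(0,T)$.

The case $r=\infty$ follows. Indeed, since $s>\frac32$, some finite $r_1$ satisfies $\frac3s+\frac2{r_1}\le2$, and $L^\infty(0,T)\subset L^{r_1}(0,T)$. \qed

\subsection{Proof of Theorem \ref{mr2}}

Take $t=t_N$, $s=\infty$ and $\sigma=\eta/N$ in \eqref{key}. The times $\tau_N=t_N-\eta/N$ tend to $T$, and
\[
(T-\tau_N)\|n(\tau_N)\|_\infty\ge\frac\eta N\cdot\frac N{2K}=\frac\eta{2K}.
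\]
The theorem thus holds with $\alpha=\eta/(2K)$. \qed

\subsection{Proof of Theorem \ref{mr3}}

Assume \eqref{small} with
\[
\varepsilon=(60K^2\chi M)^{-1}.
\]
We are free to increase $t_0$, so let $T-t_0\le1$. Write $\Omega_R=\Omega_{x^*,R}$. Constants $C$ may depend on the solution, on $t_0$, and on the radii and cut-off functions below, but not on $x$, $t$ or the auxiliary time $t_1$. The integrals
\[
I_\mu(t)=\int_{t_0}^t(t-\tau)^{-\frac12}(T-\tau)^{-\mu}\,d\tau,\qquad t_0\le t<T,
\]
satisfy
\begin{equation}\label{I}
I_1(t)\le4(T-t)^{-\frac12},\qquad I_{3/4}(t)\le6(T-t)^{-\frac14},\qquad I_{1/4}(t)\le4 .
\end{equation}
For the first two, substitute $t-\tau=(T-t)\sigma$ and use that $\int_0^\infty\sigma^{-1/2}(1+\sigma)^{-\mu}d\sigma\le2+(\mu-\frac12)^{-1}$ when $\mu>\frac12$. For the third, use $T-\tau\ge t-\tau$.

\medskip
\emph{Step 1. A local bound for $\nabla c$} (a variant of \cite[Lemma 3.1]{MS}). If $n\le A(T-t)^{-\mu}$ in $\Omega_R\times(t_0,T)$, then
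\begin{equation}\label{locc}
|\nabla c(x,t)|\le KMA\,I_\mu(t)+C\quad\text{in }\Omega_{R/2}\times(t_0,T).
\end{equation}
By continuity of $\nabla c$, it suffices to consider $t\ge(t_0+T)/2$. In the formula
\[
\nabla c(x,t)=\big(\nabla S(t-t_0)c(t_0)\big)(x)-\int_{t_0}^t\!\int_\Omega\nabla_xG(x,y;t-\tau)\,(nc)(y,\tau)\,dy\,d\tau,
\]
the first term is then bounded by \eqref{S1}. The points $y\in\Omega_R$ contribute at most $KMA\,I_\mu(t)$. For the other points $|x-y|\ge R/2$, so $|\nabla_xG|\le C$ by \eqref{gauss}, and they contribute at most $CM\|n_0\|_1$. This proves \eqref{locc}.

In particular, \eqref{small} gives $|\nabla c|\le4KM\varepsilon(T-t)^{-1/2}+C$ in $\Omega_{\rho/2}\times(t_0,T)$. After increasing $t_0$, the right-hand side is at most $5KM\varepsilon(T-t)^{-1/2}$, that is,
\begin{equation}\label{drift}
\chi|\nabla c|\le\frac1{12K}(T-t)^{-\frac12}\quad\text{in }\Omega_{\rho/2}\times(t_0,T).
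\end{equation}
From now on $t_0$ is fixed. Estimates \eqref{I} and \eqref{locc} hold for this $t_0$ as well.

\medskip
\emph{Step 2. Localizing $n$.} Given $R>0$, choose $\zeta\in C^2(\overline\Omega;[0,1])$, supported in $\Omega_R$ and equal to $1$ near $x^*$, with $\partial_\nu\zeta=0$ on $\partial\Omega$. (If $x^*\in\partial\Omega$, multiply a cut-off function of the nearest boundary point by a cut-off function of the distance to $\partial\Omega$.) Put $\varphi=\zeta^4$ and $w=\varphi n$. Then $w_t-\Delta w=-\nabla\cdot F+g$, where
\[
F=\chi w\nabla c+2n\nabla\varphi,\qquad g=n\Delta\varphi+\chi n\nabla c\cdot\nabla\varphi,
\]
and $\partial_\nu w=F\cdot\nu=0$ on $\partial\Omega$. Duhamel's formula and \eqref{S2} yield
\begin{equation}\label{w}
\|w(t)\|_\infty\le\|w(t_0)\|_\infty+\int_{t_0}^t\Big(K(t-\tau)^{-\frac12}\|F(\tau)\|_\infty+\|g(\tau)\|_\infty\Big)d\tau .
\end{equation}
The choice of the fourth power ensures that
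\begin{equation}\label{cut}
n\big(\varphi+|\nabla\varphi|+|\Delta\varphi|\big)\le C\zeta^2n=C\sqrt{wn}.
\end{equation}

\medskip
\emph{Step 3. A slower rate.} Use Step 2 with $R=\rho/2$. For $t_1\in(t_0,T)$ let
\[
W=\max_{t_0\le t\le t_1}(T-t)^{\frac14}\|w(t)\|_\infty<\infty .
\]
For $t_0<\tau\le t_1$, assumption \eqref{small} gives $\sqrt{wn}\le\sqrt{\varepsilon W}\,(T-\tau)^{-5/8}$. As $T-\tau\le1$, it follows from \eqref{drift} and \eqref{cut} that
\[
\|F(\tau)\|_\infty\le\Big(\frac W{12K}+C\sqrt W\Big)(T-\tau)^{-\frac34},\qquad
\|g(\tau)\|_\infty\le C\sqrt W\,(T-\tau)^{-\frac54}.
\]
Insert these bounds in \eqref{w} and multiply by $(T-t)^{1/4}$. By \eqref{I} and the inequality $\int_{t_0}^t(T-\tau)^{-5/4}d\tau\le4(T-t)^{-1/4}$, we get
\[
W\le C+\tfrac12W+C\sqrt W .
\]
So $W$ is bounded independently of $t_1$. Since $\zeta=1$ near $x^*$, there is $\rho'>0$ such that $n\le C(T-t)^{-1/4}$ in $\Omega_{\rho'}\times(t_0,T)$.

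\medskip
\emph{Step 4. Boundedness.} Now \eqref{locc} with $\mu=\frac14$ and \eqref{I} show that $|\nabla c|\le C$ in $\Omega_{\rho'/2}\times(t_0,T)$. Use Step 2 with $R=\rho'/2$, and this time let $W=\max_{t_0\le t\le t_1}\|w(t)\|_\infty$. By \eqref{cut} and Step 3, for $t_0<\tau\le t_1$,
\[
\|F(\tau)\|_\infty+\|g(\tau)\|_\infty\le C\sqrt W\,(T-\tau)^{-\frac18}\le C\sqrt W\,(T-\tau)^{-\frac14}.
\]
Then \eqref{w} and \eqref{I} give $W\le C+C\sqrt W$, so $W$ is again bounded independently of $t_1$. Thus $n$ and $\nabla c$ are both bounded near $(x^*,T)$, and $x^*$ is not a blow-up point.

Finally, if the upper limit in the theorem is smaller than $\varepsilon$, then \eqref{small} holds for some $\rho$ and $t_0$. This gives the last assertion. \qed

\begin{remark}
If $T<\infty$, a blow-up point exists, because $n$ is unbounded and $\overline\Omega$ is compact. Theorem \ref{mr2} therefore also holds with $\alpha=(60K^2\chi M)^{-1}$. For large $M$ this exceeds the constant of order $M^{-4/3}$ obtained in \cite{JWZ}.
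\end{remark}

\begin{remark}
The dimension enters only through the condition $q>3$ and the exponents in \eqref{gauss} and \eqref{S0}. The same proofs apply to $\Omega\subset\mathbb{R}^d$, $d\ge2$, with $q>d$ and, in Theorem \ref{mr1}, with $\frac ds+\frac2r\le2$ and $\frac d2<s\le\infty$.
\end{remark}

\end{document}
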